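\documentclass[a4paper,12pt]{amsart}

\usepackage{mathrsfs}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[When the link classifies knotted maps]{The dimensions in which the link classifies knotted maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nu\~no-Ballesteros and Mendes proved that analytic map germs $(\R^2,0)\to(\R^4,0)$ with isolated singularity are classified, up to $C^0$-$\mathscr A$-equivalence, by their links. We show that the same statement for germs $(\R^n,0)\to(\R^p,0)$, $n\le p$, holds if and only if $p\ne n+2$ or $n\le 2$. In the remaining dimensions, the complete invariant is the $h$-cobordism class of the link. For every $n\ge3$ we construct arbitrarily many bi-Lipschitz equivalent homogeneous polynomial germs with pairwise inequivalent links, and for $n\ge4$ infinitely many $C^0$-$\mathscr A$-equivalent ones. The case $n=3$ rests on a construction of smooth $2$-knots in the standard $4$-sphere which are smoothly $h$-cobordant but not topologically equivalent.
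\end{abstract}

\maketitle

\section{Introduction}

An analytic map germ $f\colon(\R^n,0)\to(\R^p,0)$, $n\le p$, has isolated singularity if it admits a representative which is a topological embedding and is immersive away from the origin. Its image then cuts a small sphere along a smooth $(n-1)$-sphere $K(f)\subset S^{p-1}$, the link of $f$. Germs whose links are equivalent, by a homeomorphism of $S^{p-1}$, are $C^0$-$\mathscr A$-equivalent. Nu\~no-Ballesteros and Mendes \cite[Theorem 3.3]{NM} proved the converse for $(n,p)=(2,4)$, using the theorems of Waldhausen and of Gordon and Luecke.

In this paper we find the exact range of their theorem: \emph{the link is a complete invariant for $C^0$-$\mathscr A$-equivalence if and only if $p\ne n+2$ or $n\le2$} (Theorem \ref{main}). Outside codimension two this follows from classical unknotting theorems, so the problem is the case $p=n+2$, $n\ge3$. There we show that two germs are equivalent if and only if their links are $h$-cobordant (Theorem \ref{complete}). For $n\ge4$, the theorem of \cite{NM} therefore extends to all germs whose knot group has trivial Whitehead group. Without such a hypothesis it fails for every $n\ge3$, even for homogeneous polynomial maps and even for bi-Lipschitz equivalence. For $n\ge4$, a single $C^0$-$\mathscr A$-class can contain infinitely many knot types.

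The use of $h$-cobordisms of knots to produce homeomorphic cones goes back to Stallings \cite{Sta65} and to Siebenmann and Sondow \cite{SS}. King \cite{Ki76,Ki78} applied invertible cobordisms to isolated singularities of real functions and varieties. Theorem \ref{complete} is an adaptation of these ideas, and the existence of inequivalent $h$-cobordant knots in high odd dimensions should be regarded as classical. To treat all $n\ge4$ at once we use Nil groups, following what Farrell and Hsiang \cite{FH} and Nagy, Nicholson and Powell \cite{NNP} did for closed manifolds. We pass from knots to polynomial maps by a symmetric connected sum. A related homogenization for $n=2$ appears in \cite{BMN}.

The main difficulty is the case $n=3$, where the links are smooth $2$-knots in the standard $S^4$. The realization theorem for Whitehead torsion is not available for smooth $4$-manifolds (see Kupers and Powell \cite{KP}), and a knot exterior cannot be stabilized by $S^2\times S^2$. We obtain the $h$-cobordisms from explicit homotopy equivalences of relative $2$-complexes, in the spirit of the examples of Metzler \cite{Me} and Lustig \cite{Lu}. We distinguish their ends by Reidemeister torsion modulo squares, using an orthogonal analogue of a bordism theorem of Abdurrahman and Venkatesh \cite{AV}. This occupies Sections \ref{sec:ribbon} and \ref{sec:torsion}.

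\section{$h$-cobordisms of knots}

In this section, we show that two knots have homeomorphic cones exactly when they are $h$-cobordant. An \emph{$m$-knot} is a smooth submanifold $K$ of the standard sphere $S^{m+2}$ which is diffeomorphic to $S^m$. We always assume $m\ge2$. We fix a closed tubular neighbourhood $\nu=S^m\times D^2$ and write $X=S^{m+2}\setminus\mathring\nu$ for the exterior. The base point lies on $\partial X$, and the meridian $\mu$ is a generator of $\pi_1(\partial X)\cong\Z$. Two submanifolds of a sphere are \emph{equivalent} if a homeomorphism of the sphere carries one onto the other.

We will use the following standard results.
\begin{enumerate}
\item[(F1)] A proper locally flat submanifold of codimension two has a normal disc bundle, which extends any given one on the boundary and is unique up to ambient isotopy \cite{KS75}, \cite[\S9.3]{FQ}. In particular, equivalent knots have homeomorphic exteriors.
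\item[(F2)] Compact topological manifolds have a canonical simple homotopy type, preserved by homeomorphisms. The sum, product and duality formulas for torsion \cite{Co,Mi62,Mi66} hold for them \cite[Essay III]{KS77}.
\item[(F3)] A smooth or topological $h$-cobordism of dimension $\ge6$, with a product structure along the boundary, has a product structure extending the given one if its Whitehead torsion is zero. On a compact connected smooth manifold of dimension $\ge5$, every element of the Whitehead group is the torsion of a smooth $h$-cobordism which is a product along the boundary \cite{Mi66,KS77}.
\end{enumerate}

\begin{definition}
Two $m$-knots $K,K'$ are \emph{$h$-cobordant} if there is a compact topological manifold $U$ with $\partial U=X\cup(\partial X\times I)\cup X'$ such that $X\to U$ and $X'\to U$ are homotopy equivalences, and the resulting homeomorphism $\partial X\to\partial X'$ extends to a homeomorphism $\theta\colon(\nu,K)\to(\nu',K')$. They are \emph{smoothly $h$-cobordant} if this holds in the smooth category.
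\end{definition}

We denote by $CK\subset\R^{m+3}$ the union of the rays from $0$ through $K$.

\begin{proposition}\label{cones}
The knots $K,K'$ are $h$-cobordant if and only if some homeomorphism germ of $(\R^{m+3},0)$ carries $CK$ onto $CK'$. If they are smoothly $h$-cobordant, there is a homeomorphism $H$ of $\R^{m+3}$, which is a diffeomorphism outside $0$, such that $H(CK)=CK'$ and $H(2y)=2H(y)$.
\end{proposition}

\begin{proof}
Let $U$ be an $h$-cobordism. By the product formula, $U\times S^1$ has zero torsion, and its dimension is $m+4\ge6$. By (F3), there is a homeomorphism $X\times S^1\to X'\times S^1$ equal to $\theta\times\mathrm{id}$ on the boundary. Extend it by $\theta\times\mathrm{id}$ over $\nu\times S^1$ and lift it to $S^{m+2}\times\R$. The lift commutes with the unit translation, and the identification $(u,t)\mapsto2^tu$ turns it into the required $H$. If $U$ is smooth, all of this can be done smoothly.

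Conversely, let $\psi$ be a homeomorphism germ with $\psi(CK)=CK'$. Choose disjoint nested spheres $\Sigma_0,\dots,\Sigma_5$ around $0$ which are alternately round spheres and images under $\psi$ of round spheres. Let $Z_i$ be the compact region between $\Sigma_{i-1}$ and $\Sigma_i$, and let a star denote the removal of $CK'$. Each $Z_i^*\cup Z_{i+1}^*$ is a product cobordism. Hence, in
\[
\Sigma_2^*\to Z_3^*\to Z_3^*\cup Z_4^*\to Z_3^*\cup Z_4^*\cup Z_5^*,
\]
the composite of any two consecutive inclusions is a homotopy equivalence. So all three inclusions are. By symmetry, $\Sigma_3^*\to Z_3^*$ is also a homotopy equivalence.

The proper locally flat submanifold $Z_3\cap CK'$ of $Z_3$ is the region between two locally flat $m$-spheres in $CK'\cong\R^{m+1}$. By the annulus theorem (see \cite{KS77,FQ}), it is homeomorphic to $S^m\times I$. By (F1), the tubular neighbourhoods of the two knots at its ends extend to a normal disc bundle, which is a product $\nu\times I$. The closure of the complement of this bundle is a deformation retract of $Z_3^*$, so it is the required $h$-cobordism.
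\end{proof}

\begin{definition}\label{double}
Let $D^m\subset S^m$ be a hemisphere, and remove from $(S^{m+2},K)$ the interior of the ball $\Delta=D^m\times D^2\subset\nu$. The \emph{double} $\wh K$ is obtained by gluing two copies of the remaining pair by the antipodal map of $\partial\Delta$, with corners rounded.
\end{definition}

By the disc theorem, the two halves can be identified with opposite hemispheres of the standard $S^{m+2}$, in such a way that the antipodal map exchanges them. Thus $\wh K$ is the image of a smooth embedding $\gamma\colon S^m\to S^{m+2}$ with $\gamma(-u)=-\gamma(u)$. If $G=\pi_1(X)$, the exterior and the group of $\wh K$ are
\[
\wh X=X\cup_{D^m\times S^1}X,\qquad \wh G=G*_{\langle\mu\rangle}G.
\]
A cobordism $U$ between exteriors, which is a product along the boundary, has a double $\wh U=U\cup_{D^m\times S^1\times I}U$. In particular, smoothly $h$-cobordant knots have smoothly $h$-cobordant doubles, where the tubular neighbourhoods are identified by $\theta$.

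\section{$C^0$-$\mathscr A$-equivalence and $h$-cobordism}

Two germs $f,g\colon(\R^n,0)\to(\R^p,0)$ are \emph{$C^0$-$\mathscr A$-equivalent} if $g\circ\phi=\psi\circ f$ for some homeomorphism germs $\phi,\psi$. They are \emph{bi-Lipschitz equivalent} if $\phi,\psi$ can be chosen bi-Lipschitz. Germs with isolated singularity are topological embeddings. So they are $C^0$-$\mathscr A$-equivalent as soon as some $\psi$ carries the image of $f$ onto the image of $g$: one takes $\phi=g^{-1}\circ\psi\circ f$.

We recall the cone structure (see \cite{Fu} and \cite[\S\S2--3]{Mi68}). Let $f$ be analytic with isolated singularity. By the curve selection lemma, in a punctured neighbourhood of $0$ the gradients of $\|f\|^2$ and $\|x\|^2$ are non-zero and never point in opposite directions. Hence the image of $f$ is transverse to all small spheres, and it meets them in submanifolds diffeomorphic to $S^{n-1}$. These are all equivalent, and any of them is called the \emph{link} $K(f)$. Moreover, some homeomorphism germ of $(\R^p,0)$ carries the image of $f$ onto the cone over $K(f)$. Proposition \ref{cones} now gives the complete invariant in codimension two.

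\begin{theorem}\label{complete}
Let $n\ge3$. Two analytic map germs $(\R^n,0)\to(\R^{n+2},0)$ with isolated singularity are $C^0$-$\mathscr A$-equivalent if and only if their links are $h$-cobordant.
\end{theorem}

\begin{corollary}
Let $f,g$ be two such germs. Assume that $n\ge4$ and that the group of $K(f)$ has trivial Whitehead group. Then $f$ and $g$ are $C^0$-$\mathscr A$-equivalent if and only if $K(f)$ and $K(g)$ are equivalent.
\end{corollary}

\begin{proof}
By (F3), an $h$-cobordism between the links gives a homeomorphism of the exteriors, which extends by $\theta$ to the spheres.
\end{proof}

The next lemma provides enough links for our purposes.

\begin{lemma}\label{realize}
For every $(n-1)$-knot $K$ there is a homogeneous polynomial map $f\colon\R^n\to\R^{n+2}$ with isolated singularity whose image is the cone over a knot smoothly isotopic to $\wh K$.
\end{lemma}

\begin{proof}
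Approximate the odd embedding $\gamma\colon S^{n-1}\to S^{n+1}$ by a polynomial map in the $C^1$ topology. The odd part of this map still approximates $\gamma$. Multiplying its homogeneous components by powers of $\|x\|^2$, we get a homogeneous map $f$, of odd degree $d$, with the same restriction to $S^{n-1}$. For a good enough approximation, $f/\|f\|$ is an embedding of $S^{n-1}$ isotopic to $\gamma$. The lemma follows from $f(ru)=r^df(u)$.
\end{proof}

\section{A family of $h$-cobordant $2$-knots}\label{sec:ribbon}

In this section, we construct the knots needed for $n=3$. We first reduce the construction of smooth $h$-cobordisms to a problem about $2$-complexes.

\begin{definition}
Let $K$ be a $2$-knot with exterior $X$ and group $G$. A system of generators $u_1,\dots,u_s$ and relators $r_1,\dots,r_s$ is \emph{triangular} if each $r_i$ lies in $G*\langle u_1,\dots,u_i\rangle$ and has exponent sum $\pm1$ in $u_i$. Attach to $X\times I$, in the interior of $X\times\{1\}$, an orientable $1$-handle for each $u_i$. Then attach a $2$-handle, with any framing, along a curve representing each $r_i$. The resulting smooth cobordism $W$, from $X$ to $\partial_+W$, is a \emph{ribbon extension} of $K$. Its \emph{spine} is the corresponding complex $P\simeq W$ obtained from $X$ by attaching $1$-cells and $2$-cells.
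\end{definition}

\begin{lemma}\label{ribbon}
Let $W$ be a ribbon extension of $K$.
\begin{enumerate}
\item $\partial_+W$ is the exterior of a $2$-knot in the standard $S^4$, and $\pi_1(\partial_+W)\to\pi_1(W)$ is an isomorphism.
\item Let $P'$ be the complex of another triangular system, and suppose that there is a homotopy equivalence $P'\to W$ which is the identity on $X$. Then $K$ has a ribbon extension $W'$ with spine $P'$ such that the knots given by $W$ and $W'$ are smoothly $h$-cobordant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The manifold $W\cup(\nu\times I)$ is $S^4\times I$ with handles attached. Homotopic systems of embedded circles in a $4$-manifold are isotopic, so the handles can be attached in the order $u_1,r_1,u_2,r_2,\dots$. After $u_1$ is attached, the upper boundary is $S^1\times S^3$. The curve $r_1$ is homotopic there, hence isotopic, to $S^1\times\{\mathrm{pt}\}$. So the first two handles cancel, and inductively all of them do. Thus $\partial_+W\cup\nu$ is the standard $S^4$. The second assertion holds because the dual handles have indices $3$ and $4$.

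(2) Start with the collar $X\times[0,\frac12]\subset W$. Represent the images of the $1$-cells of $P'$ by disjoint arcs in its complement, and thicken them to $1$-handles. Since $\dim W=5$, general position allows us to deform the images of the $2$-cells to disjoint discs, properly embedded in the complement of the collar and the $1$-handles. Thicken these discs to $2$-handles. We obtain a ribbon extension $W'\subset W$ with spine $P'$, and the inclusion is a homotopy equivalence.

Let $U$ be the closure of $W\setminus W'$. Up to a collar, $W$ is obtained from $U$ by attaching handles of indices $3$ and $4$. Hence $\partial_+W'$, $\partial_+W$ and $U$ all have fundamental group $\pi=\pi_1(W)$. By excision,
\[
H_*(U,\partial_+W';\Z\pi)=H_*(W,W';\Z\pi)=0,
\]
and by duality $H_*(U,\partial_+W;\Z\pi)=0$. So $U$ is an $h$-cobordism, with side $\partial X\times[\frac12,1]$.
\end{proof}

We start from the $3$-twist spun trefoil. By Zeeman \cite{Ze}, it is fibred, with fibre the punctured manifold $S^3/Q_8$ and monodromy of order three. Its group is $Q_8\rtimes\langle\mu\rangle$, where $\mu$ acts on $Q_8=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ as conjugation by $\omega=(-1+\mathbf i+\mathbf j+\mathbf k)/2$. Put $e=\mathbf i$. Let $K_0$ be the knot given by a ribbon extension with one generator $b$ and the relation $ebe=beb$. Its exterior $X_0$ has fundamental group
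\[
G_0=(Q_8\rtimes\langle\mu\rangle)*_{\langle e\rangle}B,\qquad B=\langle e,b\mid e^4=1,\ ebe=beb\rangle.
\]
The group $B$ has order $96$. It is the Shephard--Todd group number $8$ (see \cite{Cox,ST}), and it has the faithful representation
\[
e\mapsto\sigma_1=\begin{pmatrix}1&0\\0&i\end{pmatrix},\qquad
b\mapsto\sigma_2=\frac12\begin{pmatrix}1+i&1-i\\1-i&1+i\end{pmatrix}.
\]
Here $(\sigma_1\sigma_2)^3=i\cdot\mathrm{id}$. Hence the elements
\[
c=e^2,\qquad z=(eb)^6
\]
generate a subgroup $S\cong\Z/2\times\Z/2$ of $G_0$.

Fix a prime $\ell=2k+1\ge7$ with $k$ odd. For $j\in\{1,3,\dots,\ell-2\}$, consider the triangular system over $K_0$ with generators $y,v$ and relations
\begin{equation}\label{relations}
yc=y^{-k}zc\,y^k,\qquad y^{2j}vy^{-2j}=v^2.
\end{equation}
Let $P_j$ be its complex, and put $h=yc$ and $x=y^2$. The first relation gives $h^2=1$, so $cyc=y^{-1}$, and then it reduces to $y^\ell=z$. Therefore $S$, $y$ and this relation define the dihedral group $F$ of order $4\ell$, and $F=\langle x\rangle\rtimes S$. It follows that
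\begin{equation}\label{group}
G_j:=\pi_1(P_j)=G_0*_SF*_{\langle x\rangle}E_j,
\end{equation}
where $E_j=\langle x,v\mid x^\ell=1,\ x^jvx^{-j}=v^2\rangle$ has odd order $\ell(2^\ell-1)$.

Let $R=\Z[y]/(y^{2\ell}-1)\subset\Z F$, and let a bar denote the involution $y\mapsto y^{-1}$ of $R$. Put
\[
A=y+\dots+y^k,\qquad N=1+A+\bar A.
\]
The Fox Jacobian of \eqref{relations} with respect to $y,v$ is triangular, with diagonal entries
\begin{equation}\label{jacobian}
\delta=1+(1-h)\bar A=1+\bar A-Ah\qquad\text{and}\qquad x^j-1-v.
\end{equation}

\begin{lemma}\label{equivalence}
There is a homotopy equivalence $P_1\to P_j$ which is the identity on $X_0$.
\end{lemma}

\begin{proof}
Let $P$ be the subcomplex formed by $X_0$, the $1$-cell $y$ and the first $2$-cell. The group $\Gamma=\pi_1(P)=G_0*_SF$ has an automorphism $\varphi$ which is the identity on $G_0$ and sends $y$ to $y^j$. It is enough to find a homotopy equivalence $g\colon P\to P$ which is the identity on $X_0$ and maps the loop $y$ to $y^j$. Indeed, $g\vee\mathrm{id}_{S^1}$ then carries the attaching map of the last cell of $P_1$ to that of $P_j$, so it extends to a homotopy equivalence.

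Let $\tilde X_0$ be the preimage of $X_0$ in the universal cover $\tilde P$. The chain complex of $(\tilde P,\tilde X_0)$ is $\Z\Gamma\to\Z\Gamma$, $\lambda\mapsto\lambda\delta$, in degrees $2$ and $1$. Write $\Sigma_j(y)=1+y+\dots+y^{j-1}$. Since $\varphi$ is a homomorphism, the prescribed map extends over the $2$-cell. An extension $g$ induces $\lambda\mapsto\varphi(\lambda)\Sigma_j(y)$ in degree $1$ and $\lambda\mapsto\varphi(\lambda)w$ in degree $2$, where
\begin{equation}\label{chain}
w\delta=\varphi(\delta)\Sigma_j(y).
\end{equation}
The components of $\tilde X_0$ are simply connected, so $\pi_2(P)\to H_2(\tilde P,\tilde X_0)$ is onto. Hence every solution $w$ of \eqref{chain} arises from some extension $g$.

The lift of $g$ is a homeomorphism on $\tilde X_0$, so it is bijective on $H_1(\tilde P,\tilde X_0)=\tilde H_0(\tilde X_0)$. Also,
\[
H_2(\tilde P,\tilde X_0)=\Z\Gamma\otimes_{\Z F}L,\qquad L=\{\lambda\in\Z F:\lambda\delta=0\}.
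\]
By the five lemma and Whitehead's theorem, it suffices to find a solution $w\in\Z F$ of \eqref{chain} such that $\lambda\mapsto\varphi(\lambda)w$ is a bijection of $L$.

Define $\pr\colon\Z F=R\oplus Rh\to R$ by $\pr(r+r'h)=r-r'$. Right multiplication by $\delta$ is the identity on $\ker\pr=R(1+h)$, and $\pr(\lambda\delta)=\pr(\lambda)N$. Therefore $\pr$ maps $L$ bijectively onto
\[
J=\{r\in R:rN=0\}=(1+z)(1-y)R.
\]
As an $R$-module, $J\cong\Z[\zeta]$, where $y$ acts as $\zeta=\exp(2\pi i/\ell)$.

Write $j=2a+1$. We have $\varphi(h)=y^{2a}h$ and $\pr(h\lambda)=-\overline{\pr(\lambda)}$. Consequently, if $u\in\Z F$ and $y^{-a}\pr(u)$ is fixed by the bar, then
\begin{equation}\label{semilinear}
\pr(\varphi(\lambda)u)=\varphi(\pr\lambda)\pr(u)\qquad\text{for all }\lambda\in\Z F.
\end{equation}
This applies to $u=\Sigma_j(y)$. Since $N=y^{-k}\Sigma_\ell(y)$ and $y^{-2k}=yz$, we get
\[
\pr\bigl(\varphi(\delta)\Sigma_j(y)\bigr)=\varphi(N)\Sigma_j(y)=y^{-jk}\Sigma_{j\ell}(y)=y^az^a\Sigma_j(z)N.
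\]
Given a polynomial $q$ with integer coefficients, put
\begin{align*}
\beta&=y^a\bigl(z^a\Sigma_j(z)+(1+z)(2-y-y^{-1})\,q(y+y^{-1})\bigr),\\
w&=\beta+\bigl(\varphi(\delta)\Sigma_j(y)-\beta\delta\bigr).
\end{align*}
The last bracket lies in $\ker\pr$, so $w$ solves \eqref{chain} and $\pr(w)=\beta$. By \eqref{semilinear}, the map $\lambda\mapsto\varphi(\lambda)w$ of $L$ corresponds to the map $r\mapsto\varphi(r)\beta$ of $J$. Since $\varphi(J)=J$, it is bijective provided that
\[
j+2(2-\zeta-\zeta^{-1})\,q(\zeta+\zeta^{-1})
\]
is a unit of $\mathcal O=\Z[\zeta+\zeta^{-1}]$.

So we need a unit of $\mathcal O$ which is congruent to $j$ modulo $2$ and modulo the prime $\mathfrak p=(2-\zeta-\zeta^{-1})$ over $\ell$. Take the cyclotomic unit $\varepsilon=(\zeta^j-\zeta^{-j})/(\zeta-\zeta^{-1})$ and its conjugate $\varepsilon'$ under $\zeta\mapsto\zeta^2$. Then $\varepsilon\equiv\varepsilon'\equiv j$ modulo $\mathfrak p$, and $\varepsilon'\equiv\varepsilon^2$ modulo $2$. As $j$ is odd, the unit $\varepsilon^2/\varepsilon'$ has both properties.
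\end{proof}

Choose a ribbon extension $W_1$ of $K_0$ with spine $P_1$. The map of Lemma \ref{equivalence} has a homotopy inverse relative to $X_0$, so Lemma \ref{ribbon} gives the following.

\begin{proposition}\label{family}
There are ribbon extensions $W_j$ of $K_0$ with spines $P_j$, $j=1,3,\dots,\ell-2$, whose knots $K_j$ are all smoothly $h$-cobordant to $K_1$.
\end{proposition}

\section{Reidemeister torsion modulo squares}\label{sec:torsion}

In this section, we prove that the doubles of the knots $K_j$ are pairwise inequivalent. Let $\K\subset\R$ be the field of all totally real algebraic numbers. Its non-zero squares are exactly its totally positive elements. We write $a\sim a'$ if $\pm a/a'$ is a square in $\K^\times$ for some choice of sign.

Consider a compact manifold $Y$, or a pair, with a local system given by a representation $\rho$ in $O(d,\K)$. Once bases of $H_*(Y;\rho)$ are chosen, the Reidemeister torsion $\tau(Y;\rho)\in\K^\times$ is defined up to sign. If $Y$ is oriented and $\partial Y=\partial_-Y\cup\partial_+Y$, the duality formula says that $\tau(Y,\partial_+Y;\rho)=\pm\tau(Y,\partial_-Y;\rho)^{\pm1}$ for Poincar\'e dual bases. In particular,
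\begin{equation}\label{duality}
\tau(Y,\partial_+Y;\rho)\sim\tau(Y,\partial_-Y;\rho).
\end{equation}
The next lemma is the orthogonal counterpart of \cite[Theorem 2.2]{AV}, which concerns symplectic local systems on boundaries of $4r$-manifolds.

\begin{lemma}\label{pfaffian}
Let $Z$ be a compact oriented topological $6$-manifold with an orthogonal local system over $\K$, and let $Y=\partial Z$. Choose any bases of the twisted homology groups $H_i(Y)$, $i\le2$, and the dual bases of $H_{5-i}(Y)$. Then $\tau(Y)\sim1$.
\end{lemma}

\begin{proof}
The map $\Phi\colon H_3(Z)\to H_3(Z,Y)=H_3(Z)^*$ is the intersection form, which is skew-symmetric. Write $H_3(Z)=\ker\Phi\oplus T$. Choose bases of the $H_i(Z)$, adapted to this splitting for $i=3$, and give $H_{6-i}(Z,Y)$ the dual bases. By multiplicativity \cite[Theorem 3.2]{Mi66},
\[
\tau(Z)=\pm\tau(Y)\,\tau(Z,Y)\,\tau(\mathcal H),
\]
where $\mathcal H$ is the homology sequence of the pair. So $\tau(Y)\sim\tau(\mathcal H)$ by \eqref{duality}. Now $\mathcal H$ is the direct sum of the three based exact sequences
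\begin{gather*}
0\to H_6(Z)\to\dots\to H_3(Y)\to\ker\Phi\to0,\qquad 0\to T\to T^*\to0,\\
0\to(\ker\Phi)^*\to H_2(Y)\to\dots\to H_0(Z,Y)\to0.
\end{gather*}
The first and the third are dual, up to the signs of the maps, so the product of their torsions is $\sim1$. The second is given by an invertible skew-symmetric matrix, whose determinant is the square of its Pfaffian.
\end{proof}

\begin{lemma}\label{compare}
Let $\Gamma_0\subset\Gamma$ be groups with $H_*(\Gamma,\Gamma_0;\Z_{(2)})=0$, and let $\rho_0,\rho_1\colon\Gamma\to O(d,\K)$ agree on $\Gamma_0$. Let $M$ be a compact oriented topological $5$-manifold with a map $(M,\partial M)\to(B\Gamma,B\Gamma_0)$. If $M$ is acyclic for $\rho_0$ and for $\rho_1$, then $\tau(M;\rho_1)\sim\tau(M;\rho_0)$.
\end{lemma}

\begin{proof}
Oriented topological bordism is a homology theory (see \cite{KS77,FQ}). By the Atiyah--Hirzebruch spectral sequence, the fifth bordism group of $(B\Gamma,B\Gamma_0)$ is an odd torsion group. So there are an odd number $q$ and a manifold $M_0$ over $B\Gamma_0$ such that $q$ copies of $M$, glued to $M_0$ along the boundary, form a closed manifold $Y$ which bounds over $B\Gamma$.

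By duality, $\partial M$ is acyclic for both representations. Hence $H_*(Y;\rho_s)=H_*(M_0;\rho_s)$ for $s=0,1$, compatibly with the intersection pairings. The two local systems coincide on $M_0$, so we may use the same bases in Lemma \ref{pfaffian} for both. This gives
\[
1\sim\tau(Y;\rho_s)=\pm\tau(M;\rho_s)^q\,\tau(M_0;\rho_s)\,\tau(\partial M;\rho_s)^{-q}.
\]
The last two factors do not depend on $s$, and $q$ is odd.
\end{proof}

We now define the representations to which this will be applied.

\begin{lemma}\label{base}
There is a representation $\rho_0\colon G_0\to O(7,\Q)$ with the following properties:
\begin{enumerate}
\item $\rho_0(\mu)-1$ is invertible and $H_*(X_0;\rho_0)=0$;
\item there is an $S$-invariant coordinate plane $\Pi\subset\R^7$ on which $z$ acts as $-1$ and $c$ acts as a reflection.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in Q_8$ and $\mu$ act on $\R^7=\mathbb H\oplus\operatorname{Im}\mathbb H$ by
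\[
g(u,u')=(gu,\,gu'g^{-1}),\qquad \mu(u,u')=(\omega u,\,-\omega u'\omega^{-1}).
\]
Neither $Q_8$ nor $\mu$ has a non-zero fixed vector. So $S^3/Q_8$ is acyclic, and hence so is its mapping torus. The exterior of the $3$-twist spun trefoil is this mapping torus minus a copy of $S^1\times D^3$ with core $\mu$. By Mayer--Vietoris, it is acyclic too.

After reordering the coordinates, $\R^7=\C^2\oplus\C\oplus\R$ and $e$ acts as $(i\sigma_1,i,1)$. Let $b$ act as $(i\sigma_2,i,1)$. Then $ebe=beb$, so $\rho_0$ is defined on $G_0$. The Fox derivative of this relation with respect to $b$ is $e-1-be$. It acts on the three summands as
\[
\frac12\begin{pmatrix}-1+3i&1+i\\1-i&-5+i\end{pmatrix},\qquad i,\qquad -1,
\]
and the matrix has determinant $-4i$. So the ribbon extension defining $K_0$ is acyclic relative to its lower end. By duality, it is acyclic relative to $X_0$, and (1) follows. For (2), take $\Pi=\R^2\subset\C^2$.
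\end{proof}

Extend $\rho_0$ to $G_j$ by $\rho_0(y)=\rho_0(z)$ and $\rho_0(v)=1$. Define $\rho_1\colon G_j\to O(7,\K)$ in the same way, except that $y$ acts on $\Pi\cong\C$ as the rotation $-\zeta^2$. Both assignments respect \eqref{relations}.

On $\wh G_j=G_j*_{\langle\mu\rangle}G_j$ we keep the name $\rho_s$ for the representation which is $\rho_s$ on the first copy of $G_j$ and $\rho_0$ on the second. Thus $\rho_0$ and $\rho_1$ agree on $\wh G_0$, and $\wh X_0$ is acyclic by Lemma \ref{base} and Mayer--Vietoris. By \eqref{group}, $\wh G_j$ is a tree product with vertex groups $\wh G_0$, two copies of $F$ and two copies of $E_j$. The inclusions $S\subset F$ and $\langle x\rangle\subset E_j$ have normal complements of odd order, so they are $\Z_{(2)}$-homology isomorphisms. Therefore
\begin{equation}\label{twolocal}
H_*(\wh G_j,\wh G_0;\Z_{(2)})=0.
\end{equation}

\begin{lemma}\label{rigid}
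Let $\alpha\colon\wh G_j\to\wh G_{j'}$ be an isomorphism with $\alpha(\mu)=\mu^{\pm1}$. Then:
\begin{enumerate}
\item $\alpha(\wh G_0)\subset\wh G_0$;
\item $\rho_0\alpha$ and $\rho_1\alpha$ are trivial on both copies of $v$;
\item $\alpha$ maps one copy of $F$ onto a conjugate of the first copy, and the other onto a conjugate of the second. On the former it is given, after conjugation, by an automorphism of $F$ with $y\mapsto y^t$, where $tj\equiv\pm j'\pmod\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\wh G_{j'}$ act on its Bass--Serre tree \cite{Se}. Every finite subgroup fixes a vertex. The edge groups have exponent $2$ or $\ell$, so an element of order $4$ or $\infty$ fixes at most one vertex. In particular, $\alpha(\mu)$ fixes only the vertex $o$ with stabilizer $\wh G_0$.

For either copy of $Q_8$, the group $\alpha(Q_8)$ fixes a unique vertex and is normalized by $\alpha(\mu)$. So this vertex is $o$. The corresponding copy of $B$ is finite and shares the element $e$ of order $4$ with $Q_8$. So $\alpha(B)$ fixes $o$ as well. This proves (1).

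Call a pair $(g,u)$ in $\wh G_{j'}$ \emph{marked} if $g$ has order $\ell$, $u\ne1$ and $gug^{-1}=u^2$. Such a pair generates a non-abelian finite group of odd order divisible by $\ell$. The finite subgroups of $\wh G_0$ have order dividing $96$, and the subgroups of odd order of $F$ are cyclic. Hence, after conjugation, the pair lies in a copy of $E_{j'}$. There $u=gug^{-1}u^{-1}$ belongs to $\langle v\rangle$, and $g\in\langle v\rangle x^{j'r}$ for some $r$. Modulo a prime dividing the order of $u$, we have $2^r\equiv2$, and $2$ has order $\ell$. So $r\equiv1\pmod\ell$. Thus, for any marked pair, $\rho_s(u)=1$, and $\rho_1(g)$ is either trivial or conjugate to $\rho_1(x^{j'})$ with $x$ in the first copy. The pairs $(\alpha(x^j),\alpha(v))$ are marked, which proves (2).

Every subgroup of order $4\ell$ is conjugate to one of the two copies of $F$. These copies are not conjugate, since $\rho_1(x)$ is non-trivial only in the first. This gives the first assertion of (3). An automorphism of $F$ sends $y$ to some $y^t$ with $t$ prime to $2\ell$. So $\alpha(x^j)$ is conjugate to $x^{tj}$ in the first copy, and $\rho_1(x^{tj})\ne1$. By the previous paragraph, $\rho_1(x^{tj})$ and $\rho_1(x^{j'})$ have the same trace. Hence $tj\equiv\pm j'\pmod\ell$.
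\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{twoknots}
The $(\ell-1)/2$ knots $\wh K_j\subset S^4$, $j=1,3,\dots,\ell-2$, are smoothly $h$-cobordant, and their exteriors are pairwise non-homeomorphic.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition \ref{family} by doubling. Suppose that $j\ne j'$ and that there is a homeomorphism $\wh X_j\to\wh X_{j'}$. It preserves the boundary, so it induces an isomorphism $\alpha$ as in Lemma \ref{rigid}. Since $j\not\equiv\pm j'$, we have $t\not\equiv\pm1\pmod\ell$.

Glue the doubled ribbon extensions along their upper ends by this homeomorphism. We obtain an orientable topological $5$-manifold
\[
M=\wh W_j\cup\wh W_{j'},\qquad \pi_1(M)=\wh G_{j'}.
\]
Its boundary consists of two copies of $\wh X_0$ joined by $\partial\wh X_0\times I$. By Lemma \ref{rigid}(1), the image of $\pi_1(\partial M)$ lies in $\wh G_0$. So there is a classifying map $(M,\partial M)\to(B\wh G_{j'},B\wh G_0)$.

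Let us compute the torsion of $(\wh W_j,\wh X_0)$ for $\rho_s\alpha$. By \eqref{jacobian}, it is, up to sign and inversion, the product over the two copies of the determinants of $x^j-1-v$ and of $\delta$.

By Lemma \ref{rigid}(2), $v$ acts trivially. The element $x^j$ acts trivially or as a rotation of order $\ell$ in one plane. Hence $x^j-1-v$ has determinant $-1$ or $-(5-4\cos(2\pi r/\ell))$ for some $r$. Both are totally negative, so they are $\sim1$.

By Lemma \ref{rigid}(3), the restrictions of $\rho_s\alpha$ to the copies of $F$ are sums of characters with values $\pm1$, apart from a single two-dimensional summand when $s=1$. On such a character, $\delta=1+(1-h)\bar A$ is an odd integer, so it is $\sim1$. On the exceptional summand, $y$ acts as the rotation $\eta=-\zeta^{2t}$ and $h$ acts as a reflection. The determinant of $\delta=1+\bar A-Ah$ there is
\[
|1+\bar A(\eta)|^2-|A(\eta)|^2=\sum_{r=-k}^k\eta^r=\frac{-2}{\zeta^t+\zeta^{-t}}.
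\]
Therefore the pair is acyclic for $s=0,1$, and
\begin{equation}\label{values}
\tau(\wh W_j,\wh X_0;\rho_s\alpha)\sim(\zeta^t+\zeta^{-t})^s,\qquad
\tau(\wh W_{j'},\wh X_0;\rho_s)\sim(\zeta+\zeta^{-1})^s.
\end{equation}
The second formula is the same computation with $\alpha=\mathrm{id}$.

By duality, both cobordisms are also acyclic relative to their upper ends. Since $\wh X_0$ is acyclic for $\rho_s$, it follows in turn that $\wh W_{j'}$, $M$, $\wh W_j$ and the lower end of $\wh W_j$ are acyclic. The filtration $\wh X_0\subset\wh W_j\subset M$ and \eqref{duality} give
\[
\tau(M;\rho_s)\sim\tau(\wh X_0;\rho_s\alpha)\,\tau(\wh W_j,\wh X_0;\rho_s\alpha)\,\tau(\wh W_{j'},\wh X_0;\rho_s).
\]
The first factor is independent of $s$, by Lemma \ref{rigid}(1). From Lemma \ref{compare}, \eqref{twolocal} and \eqref{values}, we conclude that
\[
\kappa=(\zeta+\zeta^{-1})(\zeta^t+\zeta^{-t})\sim1.
\]
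That is, $\kappa$ is totally positive or totally negative.

Consider $\kappa$ in the field $\Q(\zeta+\zeta^{-1})$, which has odd degree $k$. Since $t\not\equiv\pm1$, its trace is $-2$, so it is not totally positive. Its two factors are conjugate, so its norm is positive, and it is not totally negative. This is a contradiction.
\end{proof}

\section{Knots of dimension at least three}

For $m\ge3$, (F3) provides many $h$-cobordisms, and we only have to distinguish their ends. For a ring $\Lambda$, let $NK_1(\Lambda)$ be the kernel of the map $K_1(\Lambda[t])\to K_1(\Lambda)$ given by $t\mapsto0$. Its elements have the form $[1-Vt]$, with $V$ a nilpotent matrix. For a group $C$ there is the Bass--Heller--Swan decomposition
\[
\Wh(C\times\langle t\rangle)=\Wh(C)\oplus\tilde K_0(\Z C)\oplus N_+\oplus N_-,
\]
where $N_\pm$ is the copy of $NK_1(\Z C)$ in the variable $t^{\pm1}$ \cite[Chapter XII]{Ba}. The standard involution $\tau\mapsto\bar\tau$ exchanges $N_+$ and $N_-$. We also need the fact that $NK_1(\Z C_r)\ne0$ when the order $r$ of the cyclic group $C_r$ is not square-free. This comes from work of Bass--Murthy, Martin and Weibel; see \cite[\S1.4]{NNP}.

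Fix a non-zero class $\xi=[1-Vt]\in NK_1(\Z C_9)$. Fix a prime $q>3$ such that $V^q=0$ and such that $q$ exceeds the order of $\xi$, if this order is finite. Put
\[
C=C_9\times C_q,\qquad G=C\rtimes\langle\mu\rangle,
\]
where $\mu$ acts by the inversion $\iota$ of $C$.

\begin{lemma}\label{nil}
For either sign, the set $\{\tau\pm\bar\tau:\tau\in\Wh(G)\}$ is infinite.
\end{lemma}

\begin{proof}
Let $t=\mu^2$. Induction from $C\times\langle t\rangle$ to $G$, followed by transfer, is $1+\iota$. So, if $\tau$ is induced from $\xi'\in N_+$, the transfer of $\tau\pm\bar\tau$ has component $(1+\iota)\xi'$ in $N_+$. It suffices to prove that $(1+\iota)NK_1(\Z C)$ is infinite.

We use the following consequence of elementary row operations. Let $T$ be a monomial $r\times r$ matrix with central entries, whose permutation is an $r$-cycle and whose non-zero entries have product $a$. Then $[1-V\otimes T]=[1-aV^r]$, which is zero if $r\ge q$. The same holds for $\iota(V)$.

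Let $g$ generate $C_q$. For each of the infinitely many primes $s\equiv1\pmod q$, put $\xi_s=[1-Vgt^s]$. The substitution $t\mapsto g^{-1}t$ sends $(1+\iota)\xi_s$ to
\[
[1-Vt^s]+[1-\iota(V)g^{-2}t^s].
\]
By the remark, the transfer of this class to $\Z C_9[t]$ is $\chi_s=q[1-Vt^s]$. Now transfer further to $\Z C_9[t^s]$. The class $\chi_s$ goes to $qs\,\xi\ne0$, written in the variable $t^s$. For $s'\ne s$, the class $\chi_{s'}$ goes to zero, again by the remark. So the classes $(1+\iota)\xi_s$ are pairwise distinct.
\end{proof}

\begin{theorem}\label{high}
For every $m\ge3$ there are infinitely many smoothly $h$-cobordant $m$-knots whose doubles have pairwise non-homeomorphic exteriors.
\end{theorem}

\begin{proof}
The $2$-twist spin of the $(2,9q)$ torus knot is fibred, with group $G$ and meridian $\mu$ \cite{Ze}. Spinning it $m-2$ times, we get a fibred $m$-knot $K$ with the same group and meridian. The exterior $\wh X$ of its double also fibres over $S^1$.

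We claim that every homotopy self-equivalence $g$ of $\wh X$ is simple. Since $H^1(\wh X;\Z)=\Z$, the map $g$ is homotopic to a fibre homotopy equivalence over the identity or a reflection of $S^1$. Divide $S^1$ into two arcs. By the sum formula, the torsion of $g$ is the sum of the contributions of the two arcs minus those of the two common fibres. The inclusion of a fibre in the preimage of an arc is simple. So the four contributions are equal in $\Wh(\wh G)$, and the claim follows.

We also claim that only finitely many automorphisms of $\wh G=(C*C)\rtimes\langle\mu\rangle$ send $\mu$ to $\mu^{\pm1}$. Such an automorphism sends a generator of either factor $C$ to an element of finite order which is inverted by $\mu$. Write this element as a reduced word $waw^{-1}$ in $C*C$, where $a$ is a single letter. Conjugation by $\mu$ inverts each letter, so each letter of $w$ equals its inverse. As $|C|$ is odd, $w$ is empty. This proves the claim.

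For $\tau\in\Wh(G)$, let $U$ be a smooth $h$-cobordism on $X$ with torsion $\tau$, as in (F3). Then $U\cup(\nu\times I)$ is a simply connected $h$-cobordism on $S^{m+2}$, so it is a product. Hence the other end of $U$ is the exterior $X_\tau$ of a knot $K_\tau$ smoothly $h$-cobordant to $K$. The double $\wh U$ gives a homotopy equivalence $g_\tau\colon\wh X_\tau\to\wh X$ which is the identity on the boundary. Let $\vartheta(\tau)\in\Wh(\wh G)$ be its torsion.

Consider the retraction $\wh G\to G$ which kills the second factor $C$. By the sum and duality formulas, and since $\Wh(\Z)=0$, it sends $\vartheta(\tau)$ to $\pm\tau\pm\bar\tau$, with signs depending only on $m$. By Lemma \ref{nil}, $\vartheta$ takes infinitely many values.

Suppose that $\psi\colon\wh X_\tau\to\wh X_{\tau'}$ is a homeomorphism. Then $g_{\tau'}\psi\simeq g\,g_\tau$ for a self-equivalence $g$ of $\wh X$ with $g_*(\mu)=\mu^{\pm1}$. Both $g$ and $\psi$ are simple, so $\vartheta(\tau')=g_*\vartheta(\tau)$. By the second claim, each homeomorphism type accounts for only finitely many values of $\vartheta$. Hence there are infinitely many types.
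\end{proof}

\section{The range of the classification by the link}

We can now settle the question in all dimensions.

\begin{theorem}\label{main}
Let $1\le n\le p$. The following conditions are equivalent:
\begin{enumerate}
\item two analytic map germs $(\R^n,0)\to(\R^p,0)$ with isolated singularity are $C^0$-$\mathscr A$-equivalent if and only if their links are equivalent;
\item $p\ne n+2$ or $n\le2$.
\end{enumerate}
Moreover, for all $n\ge3$ and $r\ge2$, there are $r$ homogeneous polynomial germs $(\R^n,0)\to(\R^{n+2},0)$ with isolated singularity which are bi-Lipschitz equivalent and have pairwise inequivalent links. For $n\ge4$, there are infinitely many such homogeneous germs which are $C^0$-$\mathscr A$-equivalent and have pairwise inequivalent links.
\end{theorem}

\begin{proof}
$(2)\Rightarrow(1)$: The case $(n,p)=(2,4)$ is \cite[Theorem 3.3]{NM}. In the other cases, all smooth $(n-1)$-spheres in $S^{p-1}$ are equivalent. This is clear if $n=1$ or $p=n$. For $p=n+1$ it is the generalized Schoenflies theorem \cite{Br}. For $p\ge n+3$ and $p\ge6$ it is Stallings' unknotting theorem \cite{Sta63}. For $(n,p)=(2,5)$ it follows from general position. By the cone structure, all the germs are then $C^0$-$\mathscr A$-equivalent too.

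The implication $(1)\Rightarrow(2)$ follows from the last assertions, which we now prove. Apply Lemma \ref{realize} to the knots $K_j$ of Proposition \ref{family}, with $\ell\ge2r+1$, if $n=3$, and to the knots of Theorem \ref{high} if $n\ge4$. By Theorems \ref{twoknots} and \ref{high} and by (F1), the links of the resulting maps are smoothly $h$-cobordant and pairwise inequivalent. By Theorem \ref{complete}, the germs are $C^0$-$\mathscr A$-equivalent.

Multiplication by $\|x\|^2$ changes neither the image of one of these maps nor the isolated singularity condition. So any $r$ of them can be given the same degree $d$. Let $f,g$ be two of these. Take $H$ as in Proposition \ref{cones}, carrying the image of $f$ onto that of $g$, and put $\phi=g^{-1}\circ H\circ f$. Both $H$ and $\phi$ are homeomorphisms which are diffeomorphisms outside $0$, and
\[
H(2y)=2H(y),\qquad \phi(2^{1/d}x)=2^{1/d}\phi(x).
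\]
Hence the derivatives of $H^{\pm1}$ and $\phi^{\pm1}$ take all their values on a compact spherical shell, so they are bounded. Thus $H$ and $\phi$ are bi-Lipschitz.
\end{proof}

\begin{remark}
For $n=3$, the theorem shows that there is no uniform bound on the number of knot types in a $C^0$-$\mathscr A$-class. Our construction does not decide whether a single class of germs $(\R^3,0)\to(\R^5,0)$ can contain infinitely many.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AV} A. Abdurrahman and A. Venkatesh, \emph{Symplectic $L$-functions and symplectic Reidemeister torsion (mod squares)}, arXiv:2303.13436.

\bibitem{Ba} H. Bass, \emph{Algebraic $K$-theory}, Benjamin, New York, 1968.

\bibitem{BMN} L. Birbrair, R. Mendes and J. J. Nu\~no-Ballesteros, \emph{A corank one Lipschitz normally embedded surface in $\R^4$ with non-trivial link}, arXiv:2611.30544.

\bibitem{Br} M. Brown, \emph{A proof of the generalized Schoenflies theorem}, Bull. Amer. Math. Soc. 66 (1960), 74--76.

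\bibitem{Co} M. M. Cohen, \emph{A course in simple-homotopy theory}, Graduate Texts in Math. 10, Springer, 1973.

\bibitem{Cox} H. S. M. Coxeter, \emph{Factor groups of the braid group}, Proc. Fourth Canadian Math. Congress (Banff, 1957), Univ. of Toronto Press, 1959, 95--122.

\bibitem{FH} F. T. Farrell and W. C. Hsiang, \emph{$H$-cobordant manifolds are not necessarily homeomorphic}, Bull. Amer. Math. Soc. 73 (1967), 741--744.

\bibitem{FQ} M. H. Freedman and F. Quinn, \emph{Topology of $4$-manifolds}, Princeton Univ. Press, 1990.

\bibitem{Fu} T. Fukuda, \emph{Local topological properties of differentiable mappings I}, Invent. Math. 65 (1981), 227--250.

\bibitem{Ki76} H. C. King, \emph{Real analytic germs and their varieties at isolated singularities}, Invent. Math. 37 (1976), 193--199.

\bibitem{Ki78} H. C. King, \emph{Topological type of isolated critical points}, Ann. of Math. 107 (1978), 385--397.

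\bibitem{KS75} R. C. Kirby and L. C. Siebenmann, \emph{Normal bundles for codimension $2$ locally flat imbeddings}, Lecture Notes in Math. 438, Springer, 1975, 310--324.

\bibitem{KS77} R. C. Kirby and L. C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, Princeton Univ. Press, 1977.

\bibitem{KP} A. Kupers and M. Powell, \emph{Some remarks on $h$-cobordisms between smooth $4$-manifolds}, arXiv:2604.27635.

\bibitem{Lu} M. Lustig, \emph{Nielsen equivalence and simple homotopy type}, Proc. London Math. Soc. 62 (1991), 537--562.

\bibitem{Me} W. Metzler, \emph{Die Unterscheidung von Homotopietyp und einfachem Homotopietyp bei zweidimensionalen Komplexen}, J. Reine Angew. Math. 403 (1990), 201--219.

\bibitem{Mi62} J. Milnor, \emph{A duality theorem for Reidemeister torsion}, Ann. of Math. 76 (1962), 137--147.

\bibitem{Mi66} J. Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. 72 (1966), 358--426.

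\bibitem{Mi68} J. Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton Univ. Press, 1968.

\bibitem{NNP} C. Nagy, J. Nicholson and M. Powell, \emph{Simple homotopy types of even dimensional manifolds}, arXiv:2312.00322.

\bibitem{NM} J. J. Nu\~no-Ballesteros and R. Mendes, \emph{Topological classification and finite determinacy of knotted maps}, arXiv:1811.01113.

\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{ST} G. C. Shephard and J. A. Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. 6 (1954), 274--304.

\bibitem{SS} L. Siebenmann and J. Sondow, \emph{Some homeomorphic sphere pairs that are combinatorially distinct}, Comment. Math. Helv. 41 (1966/67), 261--272.

\bibitem{Sta63} J. Stallings, \emph{On topologically unknotted spheres}, Ann. of Math. 77 (1963), 490--503.

\bibitem{Sta65} J. Stallings, \emph{On infinite processes leading to differentiability in the complement of a point}, Differential and Combinatorial Topology, Princeton Univ. Press, 1965, 245--254.

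\bibitem{Ze} E. C. Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc. 115 (1965), 471--495.

\end{thebibliography}

\end{document}
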